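# CSI Requirements of the Network MIMO Channel With Path Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $K$ transmitters (TXs) that jointly serve $K$ receivers (RXs), when each link has its own path loss and each TX has its own noisy estimate of each link. We ask which TX must know which link, and how accurately, for the network to keep the $K$ generalized degrees of freedom (GDoF) available with perfect channel state information (CSI). A sufficient rule, the distance-based allocation of de Kerret and Gesbert, has been known since 2014 without a converse. We give a necessary and sufficient condition that holds for every topology and for arbitrary codes. It involves only two TXs and at most two links at a time. When it holds, an explicit linear precoder attains the full GDoF. When it fails by an amount $\eta$, every code loses at least $\eta/4$ GDoF. We then apply the condition to the minimization of the total feedback. In any network geometry, the best allocation saves at most one TX's copy of each cross link over the distance-based allocation. That allocation is therefore asymptotically optimal in dense lattice networks, although it uses twice the necessary feedback in some sparse ones.

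## I. Introduction

In network MIMO, several base stations share the user data and act as one antenna array [1]. Joint precoding removes all interference when the CSI is perfect. For co-located antennas the cost of imperfect CSI is well understood: the error variance must decay as the inverse of the power [2], [3].

When the antennas are not co-located, each TX works from its own estimate, and the estimates disagree. This distributed CSI model was analyzed in [4], which introduced Active-Passive zero forcing (AP ZF). In that scheme one TX uses a fixed coefficient and the others adapt to it. Later work obtained the degrees of freedom with $K$ users in a weak-CSI regime [5], the GDoF with two users [6], and conditions for reaching the centralized rate [7]. The outer bounds in that work rest on a genie that gives the best estimate to all TXs, so they cannot say where the CSI has to be.

That question matters most in large networks, where sending every coefficient to every TX is not affordable. It was posed in [8] in the GDoF framework of [9]: find the smallest CSI allocation that preserves the GDoF of perfect CSI. The authors showed that the accuracy may decrease linearly with distance, and they left the minimization open. We are not aware of a later converse.

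In this paper we determine all the allocations that preserve the GDoF. Our contributions are as follows.

- We give a necessary and sufficient condition on the accuracies and on the sharing of the messages (Theorem 1). The converse covers nonlinear codes of any length with noncausal CSI.
- We construct a linear precoder that attains the full GDoF whenever any code does.
- We turn each violated condition into an explicit outer bound (Theorem 2).
- We show that the distance-based allocation is optimal up to one TX per cross link (Theorem 3). This gives the leading term of the minimal feedback in lattice networks. We also find the exact minimum for weak coupling and for equal path loss.

The precoder uses two techniques found in [4]: rescaling a beam so that a poorly informed TX can stay passive, and hierarchical quantization. Recovering another TX's quantized estimate from one's own is used in [7]. Our inclusion–exclusion formula is a multiplicative form of Hoeffding's decomposition [10]. Running one code on two channels consistent with the CSI goes back to [11], [12]. We also use cycles of four channels, along which two different TXs are kept unaware in turn.

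*Notations:* Logarithms are to base 2, except $\ln$. We write $[a]^+=\max(a,0)$, and $\mathbf 1_e$ is a coordinate vector. Entropy is denoted by $\mathsf H$. The relation $X=O_p(a)$ means that $X/a$ is bounded in probability as the power grows.

## II. System Model

### A. Network MIMO With Path Loss

There are $K\ge2$ TXs and $K$ RXs, each with one antenna. RX $k$ observes

$$y_k(t)=\sum_{l=1}^K H_{kl}(t)x_l(t)+n_k(t),\qquad H_{kl}(t)=z^{s_{kl}}h_{kl}(t),\qquad z\triangleq P^{-1/2}.$$

Each TX has average power at most $P$. The noises $n_k$ and the gains $h_{kl}$ are i.i.d. $\mathcal{CN}(0,1)$. The path loss exponents satisfy $s_{kk}=0$ and $s_{kl}\in[0,\infty]$, where $s_{kl}=\infty$ means $H_{kl}=0$. A *link* is a pair $e=(k,l)$ with $s_{kl}<\infty$. The vector of the link gains is $h$, and $\mathbf G\triangleq\mathbf H^{-1}$.

### B. Distributed CSI

For each link $e$, TX $j$ obtains

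$$\hat h_e^{(j)}(t)=h_e(t)+z^{\alpha_e^{(j)}}w_e^{(j)}(t),\qquad \alpha_e^{(j)}\ge0,$$

where the errors $w$ are i.i.d. $\mathcal{CN}(0,1)$. This accuracy corresponds to $\alpha_e^{(j)}\log P$ feedback bits.

RX $k$ wants an independent uniform message $W_k$. An *allocation* specifies the exponents $\alpha_e^{(j)}$ and the messages held by each TX. As in [8], feedback is counted coefficient by coefficient, so the *size* of an allocation is $\sum_{j,e}\alpha_e^{(j)}$.

The codeword of TX $j$ may be any function of its messages, of its estimates over the whole block, and of shared randomness. The *state* $S$ consists of all gains, all estimates and the shared randomness. It is known to the RXs.

A tuple $(\mathrm{DoF}_k)_k$ is achievable if there are achievable rates with $R_k(P)/\log P\to\mathrm{DoF}_k$. No $\mathrm{DoF}_k$ can exceed one. An allocation is *feasible* if $(1,\dots,1)$ is achievable.

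### C. Orders of Magnitude

By a *polynomial* we mean a finite sum $F=\sum_a z^ap_a(h)$, with real exponents $a$ and ordinary polynomials $p_a$. Its *order* $\nu(F)$ is the least $a$ with $p_a\ne0$, and this $p_a$ is its *leading part*. We set $\nu(0)=\infty$ and $\nu(F/F')=\nu(F)-\nu(F')$.

Let $\partial_e=\partial/\partial h_e$ and $\partial_e\ln F=\partial_eF/F$. Differentiation never lowers the order.

Give the arc $a\to b$ the length $s_{ab}$. Let $\ell(j,i)$ be the length of a shortest path from $j$ to $i$. Let $m(j,j';k,i)$ be the least total length of two vertex-disjoint paths joining $\{j,j'\}$ to $\{k,i\}$. Single vertices count as paths, and a minimum over the empty set is infinite. Lemma 1 in Appendix A shows that

$$\nu(G_{ji})=\ell(j,i),\qquad \nu(G_{jk}G_{j'i}-G_{j'k}G_{ji})=m(j,j';k,i).\tag{1}$$

The TXs whose zero-forcing coefficient for stream $i$ is above the noise level form the set

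$$\mathcal J_i\triangleq\{j:\ \ell(j,i)<1\}.$$

## III. Review of the Distance-Based Allocation

Call the network *geometric* if $s_{kl}=\mathrm{dist}(k,l)/R$ for a pseudometric $\mathrm{dist}$ and a radius $R>0$. In that case $\ell=s$. It is shown in [8] that zero forcing attains the full GDoF with the exponents

$$\beta^{(j)}_{kl}\triangleq[\,1-s_{jk}-s_{kl}\,]^+.\tag{2}$$

A TX then needs no CSI from beyond distance $R$. We recover this result in Section VI. What remains to be decided is whether other precoders, or coding over many channel realizations, can work with much less.

## IV. CSI Requirements With Two and Three Users

We begin with two small networks in which all messages are shared. Both statements follow from the theorems of Section V.

**Proposition 1.** *For $K=2$, an allocation is feasible if and only if $\max_j\alpha^{(j)}_{e}\ge1-s_{k,3-k}$ for each $k$ and each link $e$ into RX $k$.*

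*Proof.* For stream 1 there is nothing to check if $s_{21}\ge1$. Otherwise $G_{11}/G_{21}=-H_{22}/H_{21}$. The logarithm of this ratio is a sum of functions of one gain each, so only condition (C1) below is active. Stream 2 is symmetric. ∎

With two users it is thus enough that some TX knows each link, in agreement with [6]. With three users this is no longer true, even if each link is known to two TXs.

**Proposition 2.** *Let $K=3$ and $s\equiv0$. Let all exponents equal one, except $\alpha^{(1)}_{23}=a$ and $\alpha^{(2)}_{33}=b$. The allocation is feasible if and only if $a+b\ge1$. Otherwise the sum GDoF is at most $3-(1-a-b)/4$.*

*Proof.* The only condition that can fail is (C2) for these two links. For stream 1 we have $G_{11}/G_{21}=-A/B$, with $A=h_{22}h_{33}-h_{23}h_{32}$ and $B=h_{21}h_{33}-h_{23}h_{31}$. Then

$$\partial_{23}\partial_{33}\ln(A/B)=\frac{h_{22}h_{32}}{A^2}-\frac{h_{21}h_{31}}{B^2},$$

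which has order zero. Hence (C2) reads $a+b\ge1$. ∎

Errors made by different TXs on different links therefore multiply. We now show that no further effect appears in larger networks.

## V. CSI Requirements for an Arbitrary Number of Users

### A. Feasible Allocations

For a stream $i$ and distinct $j,j'\in\mathcal J_i$, define

$$\rho=\frac{G_{ji}}{G_{j'i}},\qquad \tau=1-\max\{\ell(j,i),\ell(j',i)\},\qquad \theta_e=\nu(\partial_e\ln\rho),\qquad \theta_{ef}=\nu(\partial_e\partial_f\ln\rho).$$

The ratio $\rho$ does not depend on how the beam is scaled. The exponent $\tau$ is the relative accuracy with which the two TXs have to realize it.

**Theorem 1.** *An allocation is feasible if and only if the following hold for every stream $i$ and all distinct $j,j'\in\mathcal J_i$:*

- **(C0)** *every TX of $\mathcal J_i$ holds $W_i$;*
- **(C1)** *$\max\{\alpha_e^{(j)},\alpha_e^{(j')}\}+\theta_e\ge\tau$ for every link $e$;*
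- **(C2)** *$\alpha_e^{(j)}+\alpha_f^{(j')}+\theta_{ef}\ge\tau$ for all distinct links $e,f$.*

*Proof.* Sufficiency is Proposition 3 below. Necessity follows from Theorem 2. ∎

Condition (C1) can be read off the network graph. For $e=(k,l)$ we have $\partial_eG_{ji}=-z^{s_{kl}}G_{jk}G_{li}$. With (1), this gives

$$\theta_e=s_{kl}+\ell(l,i)+m(j,j';k,i)-\ell(j,i)-\ell(j',i).\tag{3}$$

Thus (C1) is equivalent to

$$\max\{\alpha_{kl}^{(j)},\alpha_{kl}^{(j')}\}\ \ge\ 1-s_{kl}-\ell(l,i)-m(j,j';k,i)+\min\{\ell(j,i),\ell(j',i)\}.\tag{4}$$

### B. Distributed Precoding

We first define nested quantizers. For $\alpha>0$, let $Q_\alpha$ round real and imaginary parts down to a multiple of the power of two that lies in $[z^\alpha\log P,\ 2z^\alpha\log P)$. For $\alpha=0$, let $Q_0$ replace $h_e$ by a constant $\tilde h_e$.

The vector $\tilde h$ has dyadic rational coordinates. It is chosen so that the leading parts of $\det\mathbf H$ and of its nonzero cofactors do not vanish at $\tilde h$. For large $P$ we then have

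$$Q_\alpha\circ Q_{\alpha'}=Q_{\min\{\alpha,\alpha'\}}.$$

Let $q_j$ apply $Q_{\alpha_e^{(j)}}$ to each coordinate $e$. The maps $q_j$ are commuting idempotents. TX $j$ obtains $q_jh$ with probability tending to one by quantizing its own estimate.

Fix a stream $i$ and write $g_j(h)=G_{ji}$. Number the members of $\mathcal J_i$ by nondecreasing $\ell(j,i)$. Let $q_{<j}$ be the composition of the maps of the TXs that precede $j$, or the identity if there are none. We scale the zero-forcing beam by

$$c(h)\triangleq\prod_{j\in\mathcal J_i}\frac{g_j(q_j\,q_{<j}h)}{g_j(q_{<j}h)}.\tag{5}$$

TX $j\in\mathcal J_i$ uses for stream $i$ the coefficient

$$t_j\triangleq c(q_jh)\,g_j(q_jh).\tag{6}$$

The other TXs use $t_j=0$.

**Proposition 3.** *Under (C0)–(C2), the precoder (6) attains one GDoF per user.*

*Proof.* See Appendix B. ∎

If one TX has no CSI and the others have perfect CSI, (6) reduces to AP ZF. In general, (5) lets each TX be passive for the part of the channel that it misses and that all earlier TXs know.

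### C. Outer Bound

**Theorem 2.** *Suppose that (C0), (C1) or (C2) fails for stream $i$, and set $\kappa=1$, $2$ or $4$ respectively. For (C0), let $\eta=1-\ell(j,i)$, where $j$ is a TX that lacks $W_i$. For (C1) and (C2), let $\eta$ be the right side minus the left side. Then every achievable tuple satisfies*

$$(1-\mathrm{DoF}_i)+\kappa\sum_{k\ne i}(1-\mathrm{DoF}_k)\ \ge\ \eta.$$

*In particular, the sum GDoF is at most $K-\eta/\kappa$.*

*Proof.* See Appendix C. ∎

### D. Discussion of the Results

At the full GDoF, nothing is gained from nonlinear coding, from coding across channel realizations or from noncausal CSI. The feasible exponents form a finite union of polyhedra, so the minimal size is the smallest value of finitely many linear programs.

The following sufficient condition covers precoders that use a fixed scaling.

**Corollary 1.** *Assume (C0). Suppose that for each $i$ there is a nonzero ratio of polynomials $c_i$ such that*

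$$\alpha_e^{(j)}+\nu\big(\partial_e\ln(c_iG_{ji})\big)\ge1-\ell(j,i)$$

*for all $j\in\mathcal J_i$ and all links $e$. Then the allocation is feasible.*

*Proof.* Put $\varphi_j=\ln(c_iG_{ji})$, so that the derivatives of $\ln\rho$ are those of $\varphi_j-\varphi_{j'}$. Then

$$\theta_e\ge\min\{\nu(\partial_e\varphi_j),\nu(\partial_e\varphi_{j'})\},\qquad \theta_{ef}\ge\min\{\nu(\partial_e\varphi_j),\nu(\partial_f\varphi_{j'})\}.$$

These inequalities give (C1) and (C2). ∎

## VI. Optimal Sharing of the Feedback

We assume (C0) from now on, and we denote by $\Phi^\star$ the minimal size of a feasible allocation.

### A. Geometric Networks

**Proposition 4.** *In a geometric network, the allocation (2) is feasible. So is the allocation*

$$\bar\beta^{(j)}_{kl}\triangleq\Big[\,1-s_{jk}-s_{kl}-\min_{i\notin\{j,k\}}s_{li}\,\Big]^+\ \le\ \beta^{(j)}_{kl}.\tag{7}$$

*Proof.* Apply Corollary 1 with $c_i=1/G_{ii}$. The derivative of $\ln(G_{ji}/G_{ii})$ along the link $(k,l)$ vanishes if $i\in\{j,k\}$. Otherwise, by (3), it has order $s_{kl}+s_{li}+s_{jk}-s_{ji}$. Hence (7) is feasible. Conditions (C1) and (C2) are monotone in the exponents, so (2) is feasible too. ∎

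**Theorem 3.** *Consider a feasible allocation in a geometric network, and a link $(k,l)$. Let $i=l$ if $l\neq k$, and let $i\ne k$ be arbitrary if $l=k$. For $1\le p\le K-1$, the $p$-th largest of the exponents $\alpha^{(j)}_{kl}$ is at least the $p$-th largest of the numbers $\beta^{(j)}_{ki}$, $j\ne i$. In particular,*

$$\sum_{j}\alpha^{(j)}_{kl}\ \ge\ \sum_{j\ne i}\beta^{(j)}_{ki}.\tag{8}$$

*Proof.* Write $\alpha_j=\alpha_{kl}^{(j)}$ and $b_j=\beta^{(j)}_{ki}$ for $j\ne i$, and set $b_i=\infty$. We claim that

$$\max\{\alpha_j,\alpha_{j'}\}\ge\min\{b_j,b_{j'}\}\quad\text{for all }j\ne j'.\tag{9}$$

We may assume that $b_j$ and $b_{j'}$ are positive. The triangle inequality then gives $j,j'\in\mathcal J_i$. Name the two TXs so that $j'\ne i$ and $s_{ji}\le s_{j'i}$.

If $j\ne k$, the paths $j\to i$ and $j'\to k$ are disjoint. If $j=k$, the single vertex $k$ and the path $j'\to i$ are disjoint, and $s_{j'i}\le s_{j'k}+s_{ji}$. In both cases,

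$$m(j,j';k,i)\le s_{j'k}+s_{ji}.$$

Our choice of $i$ gives $s_{kl}+s_{li}=s_{ki}$. The right side of (4) is therefore at least $1-s_{ki}-s_{j'k}=b_{j'}$, which proves (9).

Now take TX $i$ together with the $p$ other TXs that have the largest $b_j$. By (9), at most one of these $p+1$ TXs has an exponent below the smallest of these $b_j$. ∎

For a cross link $(k,l)$, no code can therefore save more than the copy that (2) sends to TX $l$. Summing over the links gives the following result.

**Corollary 2.** *Let $\Phi^{\mathrm{dist}}$ be the size of (2).*

1. *In every geometric network,*
$$0\le\Phi^{\mathrm{dist}}-\Phi^\star\le2\sum_{k,l}[1-s_{kl}]^+.$$
2. *Let the nodes fill a cube of $\mathbb Z^D$ with the Euclidean distance. As the cube grows, the lower and upper limits of $\Phi^\star/K$ are both*
$$(1+o(1))\,\frac{\omega_D^2\,(D!)^2}{(2D+1)!}\,R^{2D}\qquad(R\to\infty),$$
*where $\omega_D$ is the volume of the unit ball. The limiting ratio of $\Phi^\star$ to $\Phi^{\mathrm{dist}}$ is $1-O(R^{-D})$.*
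3. *If $s_{kl}\ge1/2$ for all $k\ne l$, then (7) is optimal, and*
$$\Phi^\star=\sum_k\Big(\sum_{l\ne k}[1-s_{kl}]^++\max_{l\ne k}[1-s_{kl}]^+\Big).$$
4. *If $s\equiv0$, then $\Phi^\star=K^2(K-1)$.*

*Proof.* For the first item, (8) loses at most $\beta^{(l)}_{kl}\le[1-s_{kl}]^+$ on each cross link. On a direct link we can lose no more than its whole cost $\sum_j[1-s_{jk}]^+$.

For the second item, $\Phi^{\mathrm{dist}}/K$ tends to

$$\sum_{x,y\in\mathbb Z^D}\Big[1-\frac{|x|+|y|}{R}\Big]^+.$$

After division by $R^{2D}$, this is a Riemann sum for $\iint[1-|x|-|y|]^+\,dx\,dy$, which equals the stated constant. The gap in the first item is $O(R^D)$ per TX.

For the third item, only the terms with $j=k$ are nonzero in (7) and on the right side of (8). They agree when $i$ is a nearest neighbor of $k$ for the direct link.

For the last item, (8) requires $K-1$ per link. This is attained by giving exponent zero to one TX and exponent one to all the others, which satisfies (C1) and (C2). ∎

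### B. Extension to Partially Connected Networks

Theorem 3 uses the fact that all the weak links are present. Without them there can be much more freedom. Consider Wyner's soft-handoff model, in which $s_{k,k-1}=1/R$ and there is no other cross link.

**Proposition 5.** *In this model, an allocation is feasible if and only if*

$$\max\{\alpha_e^{(j)},\alpha_e^{(j')}\}\ge1-(j'-j)/R$$

*for every link $e$ into an RX $k$ and all TXs $j<k\le j'$.*

*Proof.* The entry $G_{ji}$ vanishes for $j<i$. For $i\le j<j'$, we have

$$\frac{G_{j'i}}{G_{ji}}=\pm\prod_{j<k\le j'}\frac{H_{k,k-1}}{H_{kk}}.$$

So $\theta_e=0$ for the links in this product, and all the other $\theta_e$ and all $\theta_{ef}$ are infinite. The exponent $\tau=1-(j'-i)/R$ is largest when $i=j$. ∎

A gain may thus be reported only to the left, or only to the right. It may also be reported to both sides over half the distance, with $\alpha_e^{(j)}=[1-|2j-2k+1|/R]^+$.

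## VII. Numerical Values

The table gives the feedback per TX on a long line with unit spacing, in units of $\log P$ bits. The values are computed from (2), (7) and (8).

| $R$ | Distance-based (2) | Allocation (7) | Lower bound (8) |
|---|---|---|---|
| 2 | 3 | 1.5 | 1.5 |
| 4 | 11 | 8.75 | 7.75 |
| 10 | 67 | 64.3 | 60.3 |
| 20 | 267 | 264.15 | 255.15 |

For $R=2$, half of the distance-based feedback is unnecessary. For $R=20$, no code can save as much as five percent of it.

## VIII. Conclusion

We have determined all the allocations of CSI and messages under which a network MIMO channel with path loss keeps its full GDoF. The conditions are pairwise, and a linear precoder meets them whenever any code does. In dense lattice networks, the distance-based allocation is optimal to first order.

For infeasible allocations, Theorem 2 gives outer bounds but does not determine the GDoF region. We have also assumed as many TX antennas as users, and one estimate per coefficient. With more antennas the beam directions are no longer unique, and the corresponding problem remains open.

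## Appendix

### A. Some Results on Orders of Magnitude

**Lemma 1.** *We have $\nu(\det\mathbf H)=0$, and (1) holds.*

*Proof.* Distinct terms of a minor of $\mathbf H$ are distinct monomials in $h$. The order of the minor is therefore the least order of its terms. For $\det\mathbf H$, the diagonal term has order zero.

By Jacobi's identity, the minor of $\mathbf G$ with rows $J$ and columns $I$ equals $\pm\det\mathbf H[I^c,J^c]/\det\mathbf H$. A term of the numerator is a bijection from $I^c$ to $J^c$. Its arcs form disjoint paths from $J$ to $I$, together with cycles that cover the remaining vertices. These cycles can be replaced by loops, which have length zero. ∎

For the next lemma, write $\rho=z^aA/B$, where $A$ and $B$ are cofactors of $\mathbf H$ scaled to order zero. For $e\ne f$, put $h^u=h+u\mathbf 1_e$, $h^v=h+v\mathbf 1_f$ and $h^{uv}=h+u\mathbf 1_e+v\mathbf 1_f$. Define

$$\Lambda_e\triangleq\frac{\rho(h^u)}{\rho(h)}-1=\frac{u\,N_e}{A(h)B(h^u)},\tag{10}$$

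$$\Lambda_{ef}\triangleq\frac{\rho(h)\rho(h^{uv})}{\rho(h^u)\rho(h^v)}-1=\frac{uv\,N_{ef}}{B(h)B(h^{uv})A(h^u)A(h^v)}.\tag{11}$$

Here $N_e$ and $N_{ef}$ are polynomials in $(h,u,v)$, because $\Lambda_e$ vanishes at $u=0$ and $\Lambda_{ef}$ vanishes at $u=0$ and at $v=0$.

**Lemma 2.** *We have $\nu(N_e)=\theta_e$ and $\nu(N_{ef})=\theta_{ef}$. After the substitution $u=z^\alpha\bar u$, $v=z^{\alpha'}\bar v$ with $\alpha,\alpha'\ge0$,*

$$\nu(\Lambda_e)=\alpha+\theta_e,\qquad\nu(\Lambda_{ef})=\alpha+\alpha'+\theta_{ef}.$$

*Proof.* As a formal series in $u$ and $v$,

$$\ln(1+\Lambda_{ef})=\sum_{p,q\ge1}\frac{u^pv^q}{p!\,q!}\,\partial_e^p\partial_f^q\ln\rho.$$

Every coefficient has order at least $\theta_{ef}$, and $\theta_{ef}\ge0$. The same bound therefore holds for the coefficients of $\Lambda_{ef}$. Multiplying by the denominator in (11) shows that it holds for those of $N_{ef}$.

At $u=v=0$ we have $N_{ef}=A^2B^2\,\partial_e\partial_f\ln\rho$, whose order is exactly $\theta_{ef}$. The substitution leaves this constant term unchanged and lowers the order of no other coefficient. So it preserves the order of $N_{ef}$, and for the same reason that of the denominator. The proof for $\Lambda_e$ is the same with one variable. ∎

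**Lemma 3.** *Let $\xi$ be a circularly symmetric Gaussian vector whose covariance may depend on $z$, with eigenvalues in a fixed interval $[c_1,c_2]\subset(0,\infty)$. For every nonzero ratio of polynomials $F$, as $z\to0$,*

$$\mathrm E\,\big|\ln|z^{-\nu(F)}F(\xi)|\big|=O(1).$$

*Proof.* It suffices to treat a polynomial of order zero. Its degree and its coefficients are bounded, and one coefficient $F_a$ stays away from zero. The density of $\xi$ is at most a constant times that of a vector with i.i.d. $\mathcal{CN}(0,c_2)$ entries, so we may assume the latter distribution.

The positive part of $\ln|F|$ has bounded mean, because $F$ has bounded moments. Mahler's inequality [13] states that each coefficient of a polynomial is at most $2^{d}$ times its geometric mean on the unit torus, where $d$ is the sum of the partial degrees. Apply it conditionally on the moduli of the entries of $\xi$. This gives

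$$\mathrm E\ln|F|\ge\mathrm E\ln|F_a\xi^a|-d\ln2,$$

which is bounded below. Hence the negative part has bounded mean too. ∎

### B. Proof of Proposition 3

**Quantized points.** For $\alpha>0$, the mesh of $Q_\alpha$ tends to zero and exceeds the standard deviation of the estimation error by a factor of at least $\log P$. So, with probability tending to one, every TX $j$ computes $q_jh$ correctly.

Call a point *mixed* if each of its coordinates is $h_e$ or one of the quantized values of $h_e$ used by the TXs. There are finitely many mixed points. Each converges to a point with coordinates in $\{h_e,\tilde h_e\}$.

By the choice of $\tilde h$, the leading parts of $\det\mathbf H$ and of its nonzero cofactors are almost surely nonzero at these limits. Consequently $A$ and $B$ at mixed points, the scaling $c(h)$, and their reciprocals are all $O_p(1)$.

**An identity.** Fix the stream $i$, and put $\Delta_jF\triangleq F/(F\circ q_j)$. These operators commute with each other and with composition by the maps $q_j$, and $\Delta_j\Delta_j=\Delta_j$. Let $n\in\mathcal J_i$. By (5) and by telescoping,

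$$c=\prod_j\big(\Delta_jg_j\circ q_{<j}\big)^{-1},\qquad g_n=(g_n\circ q_{<n})\prod_{j<n}\Delta_jg_n\circ q_{<j}.$$

Apply $\Delta_n$ to the product of these two expressions. The factors of $c$ with $j>n$ are invariant under $q_n$, so they disappear. The factor with $j=n$ cancels $\Delta_ng_n\circ q_{<n}$. This leaves

$$\frac{c(h)\,g_n(h)}{t_n}=\prod_{j<n}\Big(\Delta_n\Delta_j\frac{g_n}{g_j}\Big)(q_{<j}h).\tag{12}$$

**Bounding the factors.** Let $j<n$ and $\rho=g_n/g_j$. Our numbering gives $\tau=1-\ell(n,i)$. Inverting $\rho$ does not change the orders $\theta_e$ and $\theta_{ef}$.

Apply $q_j$ and $q_n$ one coordinate at a time. By telescoping, the $j$-th factor of (12) becomes a product over pairs of links $(e,f)$. In the term for $(e,f)$, coordinate $e$ is quantized with exponent $\alpha_e^{(j)}$ and coordinate $f$ with exponent $\alpha_f^{(n)}$, starting from a mixed point. Quantization with exponent $\alpha$ moves a coordinate by $O_p(z^\alpha\log P)$.

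- If $e\neq f$, the term is $1+\Lambda_{ef}$, where $u$ and $v$ are the two displacements. By (11), Lemma 2 and (C2), it equals $1+O_p(z^\tau\log^2P)$.
- If $e=f$, the coarser quantization cancels, since the quantizers are nested. The term is $(1+\Lambda_e)^{-1}$, where $u$ is the displacement for the larger of the two exponents. By (10), Lemma 2 and (C1), it equals $1+O_p(z^\tau\log P)$.

Since $g_n(h)=O_p(z^{\ell(n,i)})$, it follows that

$$t_n=c(h)\,G_{ni}+O_p(z\log^2P).$$

This also holds for $n\notin\mathcal J_i$, where $t_n=0$ and $G_{ni}=O_p(z)$. The beam $\mathbf t$ of stream $i$ therefore satisfies

$$\mathbf H\mathbf t=c(h)\mathbf 1_i+O_p(z\log^2P).$$

**Rates.** Each TX replaces by zero any coefficient that is undefined or exceeds $\log P$ in modulus. The probability that this happens tends to zero.

Each stream uses an independent Gaussian codebook of power $P/(K\log^2P)$, so the power constraints hold. By (C0), every TX has the messages that it needs. With probability tending to one, each desired gain has modulus at least $1/\log P$, and each interfering gain has modulus at most $z\log^3P$. Treating interference as noise then achieves

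$$R_i\ge(1-o(1))\log\frac{P}{K\log^4P\,(1+\log^4P)}=(1-o(1))\log P.\qquad\blacksquare$$

### C. Proof of Theorem 2

Fix $P$ and achievable rates $R_k$. Take a code whose length $n$ is so large that the remainder in Fano's inequality is at most $n$. The constants in $O(n)$ below depend neither on $P$ nor on the code.

Let $r_k=\sum_lH_{kl}x_l$ be the noiseless received sequence, and let $\bar y_k$ be its rounding to Gaussian integers.

**Two entropy bounds.** Each entry of $y_k-\bar y_k$ has second moment at most $3/2$, and $y_k$ contains noise of unit variance that is independent of everything else. Hence $I(W_k;y_k\mid\bar y_k,S)\le n\log(3/2)$. Fano's inequality then gives

$$I(W_k;\bar y_k\mid S)\ge nR_k-O(n).$$

Moreover,

$$\mathrm E\big[|r_k(t)|^2\,\big|\,S\big]\le\sum_l|H_{kl}(t)|^2\cdot\mathrm E\big[\|x(t)\|^2\,\big|\,S\big].$$

A random Gaussian integer with second moment $V$ has entropy at most $\log(1+V)+O(1)$. With Jensen's inequality and the power constraint, this yields $\mathsf H(\bar y_k\mid S)\le n\log P+O(n)$.

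Let $W_{-i}$ denote the messages other than $W_i$. Since the messages are independent, we obtain

$$\mathsf H(\bar y_k\mid W_k,S)\le n(\log P-R_k)+O(n),\qquad \mathsf H(\bar y_i\mid W_{-i},S)\ge nR_i-O(n).\tag{13}$$

**Copies of the state.** We build $\kappa$ states with the same shared randomness, each distributed as $S$. To *resample* a link means to redraw its gain and its estimates at every time, conditionally on specified estimates of that link.

- For (C0), there is only the original state.
- For (C1), the second state is obtained by resampling $e$, given the estimates of TXs $j$ and $j'$.
- For (C2), resample $e$ given the estimate of TX $j$, and independently resample $f$ given the estimate of TX $j'$. The state $S^{pq}$, with $p,q\in\{0,1\}$, uses version $p$ of link $e$ and version $q$ of link $f$. Each $S^{pq}$ has the law of $S$, because different links are independent.

We run the code on all the states with the same messages. Let $\mathbf S$ be the collection of the states. The messages are independent of $\mathbf S$, so (13) holds for each copy with $\mathbf S$ in place of $S$.

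Let $Z$ consist of $\mathbf S$, of $W_{-i}$, and of the sequences $\bar y_k$ with $k\ne i$ in all the copies. For the original copy, (13) implies

$$\mathsf H(\bar y_i\mid Z)\ge nR_i-\kappa n\sum_{k\ne i}(\log P-R_k)-O(n).\tag{14}$$

Resampling changes $h_e$ by an amount $z^\alpha\bar u$. Here $\alpha=\alpha_e^{(j)}$ for (C2), and $\alpha=\max\{\alpha_e^{(j)},\alpha_e^{(j')}\}$ for (C1). The conditional variance $\sigma^2$ of $h_e$ satisfies $z^{2\alpha}/3\le\sigma^2\le z^{2\alpha}$. The pair $(h_e,\ z^\alpha\bar u/\sigma)$ has variances $1$ and $2$, and covariance $-\sigma$.

Similarly, $h_f$ changes by $z^{\alpha'}\bar v$ with $\alpha'=\alpha_f^{(j')}$. Lemma 3 therefore applies to $(h,\bar u)$ and to $(h,\bar u,\bar v)$.

**Going around the copies.** Call a function $\Gamma$ of the gains at time $t$ in the copies *tame* if $\mathrm E\log(1+|\Gamma|)=O(1)$. Sums and products of tame functions are tame. By Lemma 3, every ratio of polynomials of nonnegative order is tame.

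Write $U\equiv V$ if, at every time, $U-V$ lies within a tame distance of a function of $Z$. This relation is transitive and is preserved under multiplication by tame functions.

All the entries of $\mathbf G$ are tame, and $x_j=\sum_kG_{jk}r_k$. So in every copy,

$$x_j\equiv G_{ji}\,r_i,\qquad x_{j'}\equiv G_{j'i}\,r_i.\tag{15}$$

We claim that, in the original copy,

$$z^{1-\eta}\,r_i\equiv0.\tag{16}$$

For (C0), the sequence $x_j$ is a function of $Z$. Multiplying (15) by the tame function $z^{\ell(j,i)}/G_{ji}$ gives (16).

For (C2), a TX sends the same codeword in two states that give it the same estimates. Hence

$$x_j^{00}=x_j^{10},\qquad x_{j'}^{10}=x_{j'}^{11},\qquad x_j^{11}=x_j^{01},\qquad x_{j'}^{01}=x_{j'}^{00}.$$

The functions $z^{1-\tau}/G_{ji}$ and $z^{1-\tau}/G_{j'i}$ are tame in every copy. Put $U^{pq}=z^{1-\tau}r_i^{pq}$. Then (15) gives

$$U^{00}\equiv\frac{G_{ji}^{10}}{G_{ji}^{00}}U^{10},\qquad U^{10}\equiv\frac{G_{j'i}^{11}}{G_{j'i}^{10}}U^{11},\qquad U^{11}\equiv\frac{G_{ji}^{01}}{G_{ji}^{11}}U^{01},\qquad U^{01}\equiv\frac{G_{j'i}^{00}}{G_{j'i}^{01}}U^{00}.$$

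The four ratios and their reciprocals are tame, and the product of the ratios is $(1+\Lambda_{ef})^{-1}$. It follows that

$$z^{1-\tau}\Lambda_{ef}\,r_i^{00}\equiv0.$$

By Lemma 2, $z^{1-\tau}\Lambda_{ef}$ has order $1-\tau+\alpha+\alpha'+\theta_{ef}=1-\eta$. Multiplying by the tame function $z^{1-\eta}/(z^{1-\tau}\Lambda_{ef})$ gives (16).

For (C1), both $x_j$ and $x_{j'}$ are the same in the two copies. With the same notation,

$$U^0\equiv\frac{G^1_{ji}}{G^0_{ji}}U^1,\qquad U^1\equiv\frac{G^0_{j'i}}{G^1_{j'i}}U^0.$$

The product of the two ratios is $1+\Lambda_e$, so $z^{1-\tau}\Lambda_e\,r_i^0\equiv0$. By Lemma 2, $z^{1-\tau}\Lambda_e$ has order $1-\eta$, and (16) follows as before.

**End of the proof.** By (16), given $Z$, each $r_i(t)$ lies in a known disc of radius $z^{\eta-1}\Gamma(t)$, where $\Gamma$ is tame. Since $\eta\le1$, the rounded value $\bar y_i(t)$ then has $O\big(P^{1-\eta}(1+\Gamma(t))^2\big)$ possibilities. Thus

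$$\mathsf H(\bar y_i\mid Z)\le n(1-\eta)\log P+O(n).$$

Combining this with (14), dividing by $n\log P$ and letting $P\to\infty$ proves the theorem. ∎
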